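\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Superposition of causal orders makes perfect teleportation almost certain\\ if and only if a Bell weight vanishes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukhopadhyay and Pati showed that two very noisy singlets in a quantum switch teleport a qubit perfectly, with success probability $1/3$. We show that with $N$ of the same separable states, and a fixed local rotation after each teleportation, the optimal probability of perfect teleportation is $1-\Theta(N^{-1/2})$. In any dimension $d$, this probability tends to one if and only if the resource state is orthogonal to at least one Bell state. We also classify the channels for which a switch of finitely many copies is exactly reversible. In each dimension just one of them has zero quantum capacity, up to a change of basis, and it needs $d$ copies. This answers a question of Chiribella \emph{et al.}
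\end{abstract}

\maketitle

\emph{Introduction-} Standard teleportation \cite{bennett} with a noisy resource state is a noisy channel \cite{bowen}. Mukhopadhyay and Pati \cite{mp} placed two such channels in a quantum switch \cite{switch}. For the noisiest singlets of their model, one outcome of a measurement on the control heralds perfect teleportation. That outcome has probability $1/3$, and the other control states and measurements examined in Ref.~\cite{cardoso} do no better.

Later work used more channels. Cyclic orders of $N$ completely depolarizing channels herald an error $O(1/N)$, with probability tending to $1/d^2$ \cite{cwc}. Kechrimparis, Moran and Kwon \cite{kmk} showed that nested switches \cite{das} herald exact transmission through any qubit Pauli channel. Their limiting success probability is $(2-\sqrt3)/4$ when all four Pauli weights are nonzero. It is below $0.4$ when three are nonzero, and equals $1/4$ for the noisiest singlets. Success with certainty is known for mixtures of the Pauli errors $X$ and $Y$ \cite{zero}. The same work proves that two copies of a zero-capacity channel never become perfect if $d>2$, and leaves open whether more copies can.

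In this letter we show that the success probability can be brought arbitrarily close to one while the fidelity stays exactly one. Result I identifies all resource states for which this is possible, in every dimension. Result II shows that our rate of convergence is optimal for the singlets of Ref.~\cite{mp}, among others. Result III settles the question of Ref.~\cite{zero}.

\emph{Teleportation links as Weyl channels-} Let $M_d$ be the complex $d\times d$ matrices, $d\ge2$. Let $W_a=X^{a_1}Z^{a_2}$, $a\in\mathbb Z_d^2$, where $X|t\rangle=|t+1\rangle$, $Z|t\rangle=\omega^t|t\rangle$ and $\omega=e^{2\pi i/d}$. Standard teleportation with a resource $\chi$ implements \cite{bowen}
\begin{equation}
\Lambda(\rho)=\sum_a p_aW_a\rho W_a^\dagger ,
\end{equation}
where the \emph{Bell weights} $p_a$ are the overlaps of $\chi$ with the Bell basis. The qubit model of Ref.~\cite{mp} has weights $(1-3p,p,p,p)$, and its noisiest singlets have $p=1/3$. Equal weights give the channel $\cD(\rho)=\Tr(\rho)I/d$.

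A \emph{link} is one such teleportation followed by a fixed unitary $V_j$, so that $\Lambda_j(\rho)=V_j\Lambda(\rho)V_j^\dagger$. The rotation depends on neither the input nor the control, and a link built on a separable resource remains entanglement breaking. Pauli rotations are used in this way in Ref.~\cite{kmk}. The Kraus operators $K_{j,a}=\sqrt{p_a}V_jW_a$ of the link span $V_j\cK$, where $\cK=\operatorname{span}\{W_a:p_a>0\}$. Its isometry is $J_j=\sum_aK_{j,a}\otimes|a\rangle_{E_j}$. The environment $E_j$ is never accessible.

\emph{Scheme-} We place $N$ links in a switch whose control starts in the state $\sum_\pi\sqrt{q_\pi}|\pi\rangle$, where $\pi$ runs over the $N!$ orders. If $J_\pi$ is the composition of the $J_j$ in the order $\pi$, the switch is the isometry $\sum_\pi\sqrt{q_\pi}|\pi\rangle\otimes J_\pi$. As in Ref.~\cite{mp}, the control is noiseless and is measured at the end. An outcome is \emph{perfect} if the conditional map from input to output is a multiple of a unitary channel, which the receiver then undoes. Let $P_N$ be the supremum of the total probability of perfect outcomes, over all rotations, control states and measurements.

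Phases in the control can be absorbed in the measurement, and a mixed control does no better than its best pure component. The measurement may be refined to rank one. An outcome then applies an operator $\sum_\pi f_\pi J_\pi$. Its Kraus operators are the values $f(K_{1,a_1},\dots,K_{N,a_N})$ of the multilinear noncommutative polynomial
\begin{equation}
f(x_1,\dots,x_N)=\sum_\pi f_\pi\,x_{\pi(N)}\cdots x_{\pi(1)} .
\label{poly}
\end{equation}

We shall work with the channel that discards the control and keeps the output and the environments,
\begin{equation}
\Gamma(\rho)=\sum_\pi q_\pi J_\pi\rho J_\pi^\dagger .
\end{equation}
Write $\Gamma\succeq\Gamma'$ if $\Gamma-\Gamma'$ is completely positive. The control purifies $\Gamma$, so every decomposition of $\Gamma$ into completely positive maps is realized by a measurement on the control \cite{hjw}. Since $\cD$ is a mixture of the unitaries $W_a$, for any operator $\tau\ge0$ on the environments,
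\begin{equation}
\Gamma\succeq\cD\otimes\tau\quad\Longrightarrow\quad P_N\ge\Tr\tau .
\label{criterion}
\end{equation}

\medskip
\noindent\textbf{Result I}: \emph{In every dimension $d$, $P_N\to1$ if and only if some Bell weight of the resource vanishes. More precisely:}

\emph{(i) If some $p_a=0$, then $P_N\ge1-C/\sqrt N$, where $C$ depends only on the Bell weights.}

\emph{(ii) If $p_{\min}=\min_ap_a>0$, then}
\begin{equation}
P_N\le d^{-2}+(1-d^{-2})(1-d^2p_{\min})^N .
\end{equation}

\noindent\textbf{Proof -} Call a set of $b$ links, with a distribution over their orders, a \emph{seed} of strength $\gamma\in(0,1)$ if its channel satisfies $\Gamma\succeq\gamma\,\cD\otimes\tau$ for some state $\tau$. Steps 1--3 construct a seed when $\cK\neq M_d$. Steps 4 and 5 show that any seed gives
\begin{equation}
1-P_N\le2\sqrt3\,(d^2-1)\sqrt{\frac{b}{\gamma N}} ,
\label{amplify}
\end{equation}
which proves (i). Step 6 proves (ii).

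\emph{Step 1: rotations remove all symmetry.} Choose finitely many unitaries $V_i$ that span $M_d$, and such that the maps $A\mapsto V_i^\dagger AV_i$ span the same linear space as all unitary conjugations. Put $\cK_i=V_i\cK$. Together these spaces span $M_d$, because $\cK$ contains a unitary.

We claim that an invertible $g$ with $g\cK_ig^{-1}=\cK_i$ for all $i$ is a scalar. Indeed $V_i^\dagger gV_i\,\cK=\cK g$, so $A\cK\subseteq\cK g$ for every $A$ in the span of the unitary conjugates of $g$. If $g$ is not scalar, this span contains all traceless matrices, since they form an irreducible representation under conjugation. Products of two traceless matrices span $M_d$. Hence $M_d=M_d\cK\subseteq\cK g^2$, contradicting $\dim\cK<d^2$.

\emph{Step 2: constant matrices from traces.} Let $r=\dim\cK$. Let $\mathcal Y$ be the vector space of tuples $y=(y_l)$ consisting of $r$ matrices from each $\cK_i$. Let $\mathcal Y^\circ$ be the dense Zariski-open subset on which each group of $r$ matrices is a basis of its $\cK_i$. There the $y_l$ span $M_d$.

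The traces $\Tr(y_ly_m)$ and $\Tr(y_ly_my_n)$ separate the points of $\mathcal Y^\circ$. To see this, suppose they agree at $y$ and $y'$. The trace form is nondegenerate, so the quadratic traces show that $y_l\mapsto y'_l$ extends to a linear bijection of $M_d$ preserving this form. The cubic traces show that the bijection is multiplicative. It is therefore conjugation by some $g$, and it preserves every $\cK_i$. By Step 1, $y=y'$.

A complex polynomial map that is injective on a dense Zariski-open set has a rational left inverse \cite{harris}. Thus every entry of every $y_l$ is a ratio of elements of the algebra $\mathcal T$ generated by these traces. Some $d^2$ of the $y_l$ form a basis of $M_d$ for generic $y$. Expand the matrix units in that basis by Cramer's rule and clear denominators. This gives a single nonzero $c_0\in\mathcal T$ such that, for every constant matrix $M$,
\begin{equation}
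c_0(y)M=\sum_lt_{M,l}(y)\,y_l,\qquad t_{M,l}\in\mathcal T .
\label{traces}
\end{equation}

\emph{Step 3: removing the traces.} We use Razmyslov's trace absorption \cite{df}. Polynomial identities of matrices were used earlier by Navascu\'es to herald the resetting of a quantum system \cite{navascues}. With $D=d^2$, the Capelli polynomial is
\begin{equation}
h(u;v)=\sum_{\nu\in S_D}\operatorname{sgn}(\nu)\,u_{\nu(1)}v_1u_{\nu(2)}\cdots v_{D-1}u_{\nu(D)} .
\end{equation}
It does not vanish identically on $M_d$. If $u_l=|i_l\rangle\langle j_l|$ lists the matrix units and $v_l=|j_l\rangle\langle i_{l+1}|$, then $\langle i_1|h|j_D\rangle=1$. Moreover, $h$ is alternating in $D=\dim M_d$ variables, and left multiplication by $z$ on $M_d$ has trace $d\Tr z$. Therefore
\begin{equation}
\sum_{l=1}^Dh(u_1,\dots,zu_l,\dots,u_D;v)=d\,\Tr(z)\,h(u;v).
\label{absorb}
\end{equation}

Let $\mathcal A$ be the algebra of functions $\mathcal Y\to M_d$ given by noncommutative polynomials in the $y_l$ with complex coefficients. Let $\mathcal I$ be its two-sided ideal generated by the values of $h$ on $\mathcal A$. This ideal is nonzero, since $h$ is multilinear and the $y_l$ span $M_d$ on $\mathcal Y^\circ$. By \eqref{absorb}, $\mathcal T\mathcal I\subseteq\mathcal I$. By \eqref{traces}, $\mathcal I$ is then closed under left and right multiplication by $c_0M$.

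Take $F\in\mathcal I$ with an entry $F_{ij}$ that is not identically zero. For all $m,n$,
\begin{equation}
c_0^2F_{ij}\,|m\rangle\langle n|=\big(c_0|m\rangle\langle i|\big)\,F\,\big(c_0|j\rangle\langle n|\big)\in\mathcal A .
\end{equation}
Choose a nonzero component of $c_0^2F_{ij}$ that is homogeneous in each $y_l$, take the same component of these identities, and polarize completely. We obtain a nonzero multilinear form $c$, and for every $M\in M_d$ a polynomial $f_M$ of the form \eqref{poly}, such that
\begin{equation}
f_M(x_1,\dots,x_b)=c(x_1,\dots,x_b)\,M .
\label{constants}
\end{equation}
Here each $x_j$ ranges over one of the spaces $\cK_i$.

Take the $b$ corresponding links with all orders equally weighted. By \eqref{constants}, the span of the $J_\pi$ contains $M\otimes|c\rangle$ for every $M$, where
\[
|c\rangle=\sum_{a_1,\dots,a_b}c(K_{1,a_1},\dots,K_{b,a_b})\,|a_1\dots a_b\rangle\ne0 .
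\]
So the support of the Choi operator of $\cD\otimes|c\rangle\langle c|$ lies within that of $\Gamma$. Hence $\Gamma$ dominates a positive multiple of this map, and we have a seed.

\emph{Step 4: an operator inequality.} Let $\Phi$ be the maximally entangled state of two qudits. On qudits $A,A_1,\dots,A_k$ define
\begin{equation}
T_k=\frac1k\sum_{i=1}^k\Phi_{AA_i}\otimes(I/d)^{\otimes(k-1)} .
\end{equation}
We claim that there is an operator $\tau_k\ge0$ with
\begin{equation}
T_k\ge\frac{I_A}{d}\otimes\tau_k,\qquad\Tr\tau_k\ge1-\frac{d^2-1}{\sqrt k}.
\label{port}
\end{equation}
The operator $T_k$ and the rate $k^{-1/2}$ are known from probabilistic port-based teleportation \cite{pbt}. We give a short proof of the form we need.

Let $G_\mu$ be a basis of the traceless Hermitian matrices with $\Tr G_\mu G_\nu=d\,\delta_{\mu\nu}$, so that $\sum_\mu G_\mu^2=(d^2-1)I$. Let $\bar G_\mu=k^{-1}\sum_iG_\mu^{(A_i)}$. Then
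\[
T_k=d^{-k-1}(I+\Delta),\qquad \Delta=\sum_\mu G_\mu^T\otimes\bar G_\mu .
\]
The Casimir operator $L=\sum_\mu\bar G_\mu^2$ commutes with $\Delta$. Expanding $\sum_\mu(tG_\mu^T\otimes I+I\otimes\bar G_\mu)^2\ge0$ gives
\[
2t\Delta\ge-t^2(d^2-1)-I\otimes L .
\]
Optimizing over $t>0$ on each eigenspace of $L$ yields $\Delta\ge-I\otimes\sqrt{(d^2-1)L}$. Also $I+\Delta\ge0$ on each eigenspace. We may therefore take $\tau_k$ to be the positive part of $d^{-k}\big(I-\sqrt{(d^2-1)L}\big)$. Since $d^{-k}\Tr L=(d^2-1)/k$, concavity of the square root gives \eqref{port}.

\emph{Step 5: amplification.} Divide the $N$ links into units: $n=\lfloor N/b\rfloor$ seeds, and the leftover links taken singly. Define $q$ by putting the units in a uniformly random order and choosing the order inside each seed independently, from its own distribution.

Write the channel of each seed as $\gamma\,\cD\otimes\tau+(1-\gamma)\mathcal R$. Here $\mathcal R$ is a channel. It becomes unital when its environment is discarded, because $\cD$ and all the links are unital. In the resulting expansion of $\Gamma$, each seed independently acts as a \emph{cut} $\cD\otimes\tau$ with probability $\gamma$.

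Condition on the set of cuts, and suppose it has $m\ge1$ elements. Their environments are in the state $\tau^{\otimes m}$ whatever the order. The cuts divide the other units into $m+1$ ordered strings, some possibly empty. The input enters the first string, and every other string receives $I/d$. The output is that of the last string, and the outputs of the others are discarded.

All arrangements are equally likely, so their distribution is invariant under permutations of the strings. Put $k=\lfloor(m+1)/2\rfloor$, so that $k\ge(m+1)/3$. Without changing $\Gamma$, we may average each arrangement over permutations of its first $k$ strings and, independently, of its last $k$ strings. The averaged channel has the form
\begin{equation}
\rho\mapsto\mathcal C(\rho)\otimes\Omega\otimes(\text{a fixed state}).
\label{factor}
\end{equation}
Here $\mathcal C$ maps into the environments of the first $k$ strings, and $\Omega$ is a state of the output and the environments of the last $k$ strings.

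The Choi state of $\mathcal C$ is $(\mathrm{id}\otimes\mathcal N_1\otimes\dots\otimes\mathcal N_k)(T_k)$, where $\mathcal N_i$ is the channel from the input of the $i$th string to its environment. The state $\Omega$ has the same form, with the output in the role of $A$. Indeed, by unitality, a string that receives $I/d$ produces a state of its output and environment whose output marginal is $I/d$. Any such state equals $(\mathrm{id}\otimes\mathcal N')(\Phi)$ for some channel $\mathcal N'$.

Apply \eqref{port} to both factors. The channel \eqref{factor} dominates $\cD\otimes\tau'$ for some $\tau'\ge0$ with
\[
\Tr\tau'\ge1-\frac{2(d^2-1)}{\sqrt k}\ge1-\frac{2\sqrt3\,(d^2-1)}{\sqrt{m+1}} .
\]
For $m=0$ the last bound holds with $\tau'=0$. Since $m$ is binomial,
\[
\mathbb E\,\frac1{m+1}\le\frac1{(n+1)\gamma}\le\frac b{\gamma N}.
\]
Averaging over arrangements and sets of cuts, and using concavity and \eqref{criterion}, proves \eqref{amplify}.

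\emph{Step 6: the converse.} If every $p_a>0$, each link has Kraus span $M_d$. A perfect outcome is then a polynomial \eqref{poly} whose values on $M_d^N$ span a line $\mathbb CU$. Conjugating all arguments by $g$ conjugates the value by $g$. So the line is invariant under all conjugations, and $U\propto I$.

Every perfect outcome thus applies the identity channel. Their total probability is at most the entanglement fidelity of $\sum_\pi q_\pi\Lambda_{\pi(N)}\circ\dots\circ\Lambda_{\pi(1)}$. Each link is a mixture of $\cD$, with weight $d^2p_{\min}$, and another unital channel. Each composition is therefore a mixture in which $\cD$ has weight $1-(1-d^2p_{\min})^N$. The entanglement fidelity of $\cD$ is $d^{-2}$, which gives (ii). \qed

\medskip
\emph{An explicit seed for the noisiest singlets-} For qubits with $p=1/3$, six links replace Steps 1--3. Let $\sigma_{\mathbf n}=\mathbf n\cdot\vec\sigma$, and let $(\mathbf n,\mathbf e,\mathbf e')$ be an orthonormal triple. The link with $V=\sigma_{\mathbf n}$ has Kraus operators $I/\sqrt3$, $\sigma_{\mathbf e}/\sqrt3$ and $\sigma_{\mathbf e'}/\sqrt3$. Two such links, with both orders equally weighted, give
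\[
\Gamma(\rho)=J_+\rho J_+^\dagger+J_-\rho J_-^\dagger,\qquad J_\pm=\tfrac12(J_{12}\pm J_{21}).
\]
As observed in Ref.~\cite{zero}, all commutators of the Kraus operators are multiples of one unitary. Explicitly, $J_-=\sigma_{\mathbf n}\otimes|\eta\rangle$ with $\langle\eta|\eta\rangle=2/9$.

Take three such pairs, with $\sqrt2\,\mathbf n=(0,1,1)$, $(1,0,1)$ and $(1,1,0)$, in a uniformly random order. The six ordered products of the three $\sigma_{\mathbf n}$ are $(\sigma_l\pm iI)/\sqrt2$ for $l=1,2,3$. Their uniform mixture is
\[
\frac\rho2+\frac16\sum_{l=1}^3\sigma_l\rho\sigma_l=\frac\rho3+\frac23\cD(\rho).
\]
We thus have a seed with $b=6$ and $\gamma=\frac23(\frac29)^3=\frac{16}{2187}$, and \eqref{amplify} gives
\begin{equation}
P_N\ge1-300/\sqrt N\qquad(p=1/3).
\label{explicit}
\end{equation}
We have not tried to optimize the constant.

The rotations cannot be omitted. Without them every Kraus span is the space of traceless matrices, which is invariant under conjugation. The argument of Step 6 then bounds the success probability by $[1+3(-1/3)^N]/4\le1/3$. So the protocol of Ref.~\cite{mp} is optimal among unrotated links, however many are used.

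\emph{The optimal rate-} We now show that no choice of rotations, control state or measurement improves the exponent in \eqref{explicit}.

\medskip
\noindent\textbf{Result II}: \emph{Suppose every element of $\mathbb Z_d^2$ is a difference $a-a'$ with $p_ap_{a'}>0$, as happens whenever more than half of the Bell weights are nonzero. Then $1-P_N\ge C'/\sqrt N$ for all $N$, with $C'>0$ depending only on the weights. In particular, $1-P_N=\Theta(N^{-1/2})$ for every qubit resource with exactly three nonzero Bell weights.}

\medskip
\noindent\textbf{Proof -} We let the environments estimate an observable of the input, an idea familiar from bounds on covariant codes \cite{faist}. All implied constants depend only on the Bell weights.

The hypothesis has two consequences. First, no nontrivial character of $\mathbb Z_d^2$ is constant on the support of the weights. The eigenvalues of $\Lambda^\dagger$ on the traceless $W_a$ are averages of such characters. Hence $\|\Lambda_j^\dagger(B)\|_2\le\lambda\|B\|_2$ for all traceless $B$, with a fixed $\lambda<1$. Second, the products $K_{j,a}^\dagger K_{j,a'}$ span $M_d$ and do not depend on $V_j$. So for $H=|0\rangle\langle0|-|1\rangle\langle1|$ there are Hermitian operators $Q_j$ on $E_j$, of norm $O(1)$, with
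\[
J_j^\dagger(I\otimes Q_j)J_j=H-\Lambda_j^\dagger(H).
\]
For small $\theta>0$ put $u=e^{i\theta H}$ and $\Psi_j(A)=J_j^\dagger(A\otimes e^{i\theta Q_j})J_j$. These maps are contractions in operator norm, and Taylor expansion gives
\begin{equation}
\Psi_j=\Lambda_j^\dagger+O(\theta),\qquad\Psi_j(u)=u+O(\theta^2).
\label{taylor}
\end{equation}
With $M=\bigotimes_je^{i\theta Q_j}$ we have
\[
J_\pi^\dagger(I\otimes M)J_\pi=\Psi_{\pi(1)}\circ\dots\circ\Psi_{\pi(N)}(I).
\]
Write the operator obtained after $k$ of these maps as $\alpha_ku+B_k$ with $\Tr B_k=0$. Then $\alpha_k=O(1)$, $\alpha_0=1+O(\theta^2)$ and $B_0=O(\theta)$. Since $\Lambda_j^\dagger$ preserves the trace, \eqref{taylor} gives
\begin{align*}
|\alpha_{k+1}-\alpha_k|&=O(\theta^2+\theta\|B_k\|_2),\\
\|B_{k+1}\|_2&\le(\lambda+O(\theta))\|B_k\|_2+O(\theta^2).
\end{align*}
With $\lambda'=(1+\lambda)/2$ and $\theta$ small, it follows that $\|B_k\|_2=O(\theta\lambda'^k+\theta^2)$ and $\alpha_N=1+O(N\theta^2)$.

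Take $\theta=\kappa/\sqrt N$, with $\kappa$ a constant so small that $|\alpha_N-1|\le1/2$ for every order. For large $N$ we have $\lambda'^N\le\theta$. Averaging over orders then gives
\[
\Tr[(I\otimes M)\Gamma(\rho)]=\alpha\Tr(\rho u)+O(\theta^2),\qquad|\alpha|\ge\tfrac12 ,
\]
with $\alpha$ independent of $\rho$. The values for the inputs $|0\rangle$ and $|1\rangle$ therefore differ by at least $\sin\theta-O(\theta^2)$.

On the other hand, a perfect rank-one outcome applies an operator $U\otimes|c\rangle$, so its contribution to this expectation does not depend on the input. In a protocol with success probability $P$, the two values thus differ by at most $2(1-P)$. This proves the bound for large $N$. Concatenating protocols gives $P_{kN}\ge P_N^k$, so $P_N<1$ for every $N$. Decreasing $C'$ covers the remaining $N$. \qed

\medskip
\emph{Lossless transmission with certainty-} Finally we ask when finitely many identical channels never fail. In this section $\Lambda$ is an arbitrary channel on $M_d$, with isometry $J=\sum_aK_a\otimes|a\rangle$. Call the switch of $N$ copies \emph{reversible} if, for some control state, a channel acting jointly on the output and the control recovers every input exactly. This is equivalent to the condition of Ref.~\cite{zero} that the quantum capacity be $\log d$. Indeed, even the entanglement-assisted capacity reaches $\log d$ only if the environments are decoupled from the input.

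\medskip
\noindent\textbf{Result III}: \emph{(i) The switch of $N$ copies of $\Lambda$ is reversible if and only if}
\begin{equation}
J=\sum_tU\Pi_t\otimes|e_t\rangle ,
\label{form}
\end{equation}
\emph{where the $\Pi_t$ are nonzero orthogonal projectors summing to $I$, $U$ is a unitary with $U\Pi_tU^\dagger=\Pi_{s(t)}$ for a permutation $s$, and the $e_t$ are unit vectors for which the multiset $\{|e_{s^k(t)}\rangle\langle e_{s^k(t)}|:0\le k<N\}$ is independent of $t$.}

\emph{(ii) A channel of zero quantum capacity has a reversible switch if and only if $d$ divides $N$ and, in some orthonormal basis,}
\begin{equation}
\Lambda(\rho)=\sum_{t\in\mathbb Z_d}\langle t|\rho|t\rangle\,|t+1\rangle\langle t+1| .
\label{shift}
\end{equation}

\emph{(iii) The separable resource $\chi=\frac1d\sum_t|t,t+1\rangle\langle t,t+1|$ has $P_d=1$. Every separable resource has $P_N=0$ for $N<d$.}

\medskip
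\noindent\textbf{Proof -} (i) We may take the control pure. The switch is then reversible exactly when the state of the environments is independent of the input \cite{kl}. If \eqref{form} holds and $q$ is uniform, that state is a mixture over $t$ of the symmetrizations of $\bigotimes_{k<N}|e_{s^k(t)}\rangle\langle e_{s^k(t)}|$. These all coincide, which proves sufficiency.

For necessity, put $\Psi_M(A)=J^\dagger(A\otimes M)J$. For every order, $J_\pi^\dagger(I\otimes M^{\otimes N})J_\pi=\Psi_M^N(I)$. Reversibility therefore implies
\begin{equation}
\Psi_M^N(I)\in\mathbb CI\quad\text{for all }M .
\label{scalar}
\end{equation}
Differentiating at $M=I$ gives $\sum_{k<N}(\Lambda^\dagger)^k(K_a^\dagger K_{a'})\in\mathbb CI$. Applying $\Lambda^\dagger-\mathrm{id}$ shows that every $K_a^\dagger K_{a'}$ belongs to
\[
\mathcal F=\{A:(\Lambda^\dagger)^N(A)=A\}.
\]

We analyse $\mathcal F$ by the standard Schwarz-inequality method \cite{wolf}. Let $\varrho$ be an invariant state of maximal support $R$, and let $\Pi$ project onto $R$. The spaces $K_aR$ together span $R$. For any $A$,
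\begin{multline*}
\sum_a\big\|\big(AK_a-K_a\Lambda^\dagger(A)\big)\varrho^{1/2}\big\|_2^2\\
=\Tr\varrho A^\dagger A-\Tr\varrho\,\Lambda^\dagger(A)^\dagger\Lambda^\dagger(A).
\end{multline*}
For $A\in\mathcal F$, sum this identity over $A,\Lambda^\dagger(A),\dots,(\Lambda^\dagger)^{N-1}(A)$. The right side telescopes to zero, so
\begin{equation}
AK_a\Pi=K_a\Lambda^\dagger(A)\Pi\qquad(A\in\mathcal F).
\label{intertwine}
\end{equation}

We next show that $\Pi=I$. Iterating \eqref{intertwine} gives $Aw\Pi=wA\Pi$ for each product $w$ of $N$ Kraus operators. Hence $A\varrho A^\dagger$ is fixed by $\Lambda^N$, and the positive operator $\sum_{k<N}\Lambda^k(A\varrho A^\dagger)$ is fixed by $\Lambda$. Maximality of $R$ gives $AR\subseteq R$. Taking $A=K_a^\dagger K_{a'}$ for all $a'$ shows that $K_a^\dagger R\subseteq R$. So $R^\perp$ is invariant under every $K_a$. If it were nonzero it would support an invariant state, which is impossible.

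Thus $AK_a=K_a\Lambda^\dagger(A)$ for all $A\in\mathcal F$. It follows that $\Lambda^\dagger(AB)=\Lambda^\dagger(A)\Lambda^\dagger(B)$ for $A,B\in\mathcal F$. So $\mathcal F$ is a $*$-algebra and $\Lambda^\dagger$ is an automorphism of it. Furthermore,
\[
K_a^\dagger K_{a'}\Lambda^\dagger(A)=K_a^\dagger AK_{a'}=\Lambda^\dagger(A)K_a^\dagger K_{a'},
\]
so each $K_a^\dagger K_{a'}$ is central in $\mathcal F$. The minimal central projectors $\Pi_t$ of $\mathcal F$ are permuted by $\Lambda^\dagger$. Hence, for a permutation $s$,
\[
K_a\Pi_t=\Pi_{s(t)}K_a,\qquad K_a^\dagger K_{a'}\Pi_t=g^{(t)}_{aa'}\Pi_t ,
\]
where $g^{(t)}$ is a positive semidefinite matrix of trace one.

Let $r_t\ge1$ be its rank. Diagonalizing $g^{(t)}$ gives $r_t$ isometries from the range of $\Pi_t$ onto mutually orthogonal subspaces of the range of $\Pi_{s(t)}$. So $r_t\Tr\Pi_t\le\Tr\Pi_{s(t)}$. Summing over $t$ forces $r_t=1$ and equality for every $t$, which is the form \eqref{form}. Now
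\[
\Psi_M^N(I)=\sum_t\Pi_t\prod_{k<N}\langle e_{s^k(t)}|M|e_{s^k(t)}\rangle .
\]
By \eqref{scalar}, the product is the same polynomial in $M$ for all $t$. Each linear factor equals one at $M=I$, so unique factorization gives the multiset condition.

(ii) The quantum capacity is at least the coherent information \cite{devetak}. For \eqref{form} with input $I/d$, this equals
\[
\log d-S\Big(\sum_t\frac{\Tr\Pi_t}{d}\,|e_t\rangle\langle e_t|\Big),
\]
where $S$ is the von Neumann entropy. It is positive unless there are $d$ projectors and the $e_t$ are orthonormal. In that case the multiset $\{s^k(t):0\le k<N\}$ is independent of $t$. It contains every index, so $s$ is a single $d$-cycle, which gives \eqref{shift}. Comparing the multisets of $t$ and $s(t)$ gives $s^N(t)=t$, so $d$ divides $N$. Conversely, \eqref{shift} is entanglement breaking and satisfies (i) whenever $d$ divides $N$.

(iii) This resource implements \eqref{shift}, with errors $x_j=XZ^{z_j}$ for uniformly random $z_j\in\mathbb Z_d$. The product $w=x_d\cdots x_1$ is proportional to $Z^z$, where $z=\sum_jz_j$. Moving the first link to the end conjugates the product by that link's error, which multiplies it by $\omega^{-z}$. An equal superposition of the $d$ cyclic orders therefore leaves the control in $d^{-1/2}\sum_l\omega^{-lz}|l\rangle$. A Fourier measurement, as in Ref.~\cite{araujo}, reveals $z$, and the receiver applies $Z^{-z}$.

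For any separable resource the links are entanglement breaking, so they admit Kraus operators of rank one. The value of \eqref{poly} on these has its range in the span of $N$ vectors. For $N<d$ it cannot be a nonzero multiple of a unitary. \qed

\medskip
\emph{Conclusion-} One vanishing Bell weight is necessary and sufficient for a switch of teleportation links to deliver an exact copy of the input with probability tending to one. In the model of Ref.~\cite{mp}, the limiting probability is at most $1/4$ for $0<p<1/3$. At $p=1/3$ it equals one, and the optimal failure probability is of order $N^{-1/2}$. For a suitable separable resource, $d$ links teleport a qudit with certainty, and fewer cannot.

These results assume an ideal switch, which is not a local operation assisted by classical communication. We do not claim that other forms of coherent control could not reproduce them \cite{guerin}. The measurement in Result I is obtained from an existence argument, and the constant in \eqref{explicit} is large. An efficient implementation and the sharp constant remain open.

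\end{document}
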